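\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\Box$\medskip\par}

\begin{document}

\title{Monotonicity and Restoration of Uniqueness for Mean Field Games with Finite-Dimensional Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
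\maketitle

\begin{abstract}
We ask whether a finite-dimensional common noise can restore uniqueness in mean field games which have no finite-dimensional reduction. We answer this question for games in $\RR^d$ with strategic complementarities and bounded marginal rewards. Every such game has exactly one equilibrium if and only if the range of the common noise contains a strictly positive vector. In particular, one scalar Brownian motion suffices. The horizon is arbitrary, and we need no idiosyncratic noise, no concavity of the rewards and no continuity with respect to the measure. We also obtain a convergence rate for open-loop Nash equilibria.
\end{abstract}

\section{Introduction}

This paper deals with uniqueness of equilibria in mean field games in which each player controls the drift $\alpha$ in
\[
\mathrm dX_t=\alpha_t\dd t+\sigma\dd B_t+\sigma_0\dd W_t,\qquad X_t\in\RR^d .
\]
The Brownian motion $B$ is private, while $W$ is shared by all players. For $\sigma_0=0$ there are often several equilibria (see, e.g., \cite{BF}), and it is a well-known problem to decide when the common noise removes this ambiguity (see \cite{CD,Del19}). The difficulty is that the state of the game is a probability measure which $W$ merely translates. Thus the noise acts in finitely many directions of an infinite-dimensional space.

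Our main results are Theorem~\ref{th-wp} on global well-posedness of quasimonotone forward-backward systems of McKean--Vlasov type and the criterion in Theorem~\ref{th-game}. The criterion concerns {\em supermodular} games, in which a player's incentive to move up grows when the population moves up. It says that the noise restores uniqueness for all such games with bounded marginal rewards precisely when the range of $\sigma_0$ contains a vector with strictly positive components. Uniqueness then holds even if the players may randomize or use additional public signals.

We start from the idea which Chueshov and Scheutzow \cite{CS} used for stochastic delay equations. They factor out the flow of the noise, which by itself preserves the order or a given region, and show path by path that the remaining drift does not destroy this property. We use this decomposition on the space of pairs (position, measure) and find an invariant convex set of monotone feedback fields. For a field in this set, the increment in {\em any} direction is dominated by the increment in the one direction in which the noise acts. Variation of constants around the noise flow then gives a closed linear inequality for the full Lipschitz constant. This estimate (Theorem~\ref{th-lip}) is the main new step.

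Mean field games were introduced in \cite{HMC,LL}. For an arbitrary horizon, uniqueness is known under conditions such as Lasry--Lions or displacement monotonicity (see \cite{CDLL,CD,GMMZ}), which do not rely on the common noise. The results on restoration of uniqueness known to us are of two kinds. In the first, the equilibrium is described by finitely many variables, all of which are exposed to the noise. This covers linear-quadratic games with interaction through the mean \cite{FT,LMWZ} and finite state games with Wright--Fisher noise \cite{BCCD}. In the second, $W$ is replaced by an infinite-dimensional forcing \cite{Del19,DO}. For supermodular games (called submodular when costs are minimized), the existence of a least and a greatest equilibrium was proved in \cite{DFFN} and, with common noise, in \cite{Dia}. Propagation of order and extremal solutions for master equations were studied in \cite{LS,MZ}. As far as we know, it was open whether a finite-dimensional common noise forces the extremal equilibria to coincide.

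The principle that complementarities together with Brownian shocks can select an equilibrium is due to Frankel and Pauzner \cite{FP} and Burdzy, Frankel and Pauzner \cite{BFP}. They consider binary choices and an exogenous parameter on which the incentive depends monotonically. In our setting a joint translation of the player and the population may change the incentive in either direction. We also use the standard method of decoupling fields \cite{Del02,MPY} and, as in \cite{BLL}, construct a Lipschitz field by iteration along characteristics.

The material is arranged in the following way.

Section~\ref{s2} contains the hypotheses, the forward-backward system \eqref{fb} and a pathwise representation of the forward dynamics (Proposition~\ref{pr-flow}).

In Section~\ref{s3} we prove a comparison principle for this dynamics and the Lipschitz estimate.

In Section~\ref{s4} we construct the invariant set of feedback fields and prove Theorem~\ref{th-wp}.

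In Section~\ref{s5} we turn to games. Besides Theorem~\ref{th-game}, we prove uniqueness and convergence of open-loop Nash equilibria of the $N$-player games (Theorem~\ref{th-N}). We end with examples, one of which shows that supermodularity cannot be dropped.

\section{Preliminaries}\label{s2}

We equip $\RR^d$ with the componentwise order and the norm $|x|=\max_i|x^i|$, and put $\one=(1,\dots,1)$. Let $\cP$ be the set of probability measures on $\RR^d$ with finite first moment, with the Borel $\sigma$-algebra of the Wasserstein metric $\cW_1$. We write $\mu\le\mu'$ if some coupling of $\mu$ and $\mu'$ is carried by $\{x\le x'\}$. By $\cW_\infty(\mu,\mu')$ we denote the least $\eps\in[0,\infty]$ such that some coupling is carried by $\{|x-x'|\le\eps\}$.

Our state space is $\cS=\RR^d\times\cP$ with the product order. For $z=(x,\mu)$, $z'=(x',\mu')$ and $\eps\in\RR$ let
\[
\rho(z,z')=\max\{|x-x'|,\cW_\infty(\mu,\mu')\},\qquad
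\tau_\eps z=\big(x+\eps\one,\ \mu(\cdot-\eps\one)\big).
\]
By these definitions,
\begin{equation}\label{sand}
\rho(z,z')\le\eps\quad\Longrightarrow\quad \tau_{-\eps}z\le z'\le\tau_\eps z .
\end{equation}
For $u:\cS\to\RR^d$ we denote by $\|u\|$ the supremum norm and by $\Lip u$ the Lipschitz constant with respect to $\rho$. We also put
\[
[u]=\sup_{z\in\cS,\ \eps>0}\eps^{-1}|u(\tau_\eps z)-u(z)|,\qquad
u_\eps(z)=\frac1\eps\int_0^\eps u(\tau_rz)\dd r .
\]
For $\la\ge0$ let $\cC_\la$ be the convex set of bounded Borel maps $u:\cS\to\RR^d$ such that $(x,\mu)\mapsto u(x,\mu)+\la x$ is order-preserving. This is a quantitative form of quasimonotonicity: $u^i$ is nondecreasing in $\mu$ and in $x^j$ for $j\ne i$, and its slope in $x^i$ is at least $-\la$.

Part (i) of the next lemma is a variant of an observation of Crandall and Tartar \cite{CT}.

\begin{Lemma}\label{le-order}
Let $u\in\cC_\la$ and $\eps>0$.
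\begin{itemize}
\item[(i)] $\Lip u\le[u]+2\la$.
\item[(ii)] If $\rho(z,z')\le\eps$ and $\rho(z,z'')\le\eps$, then for every $i$
\[
|u^i(z')-u^i(z'')|\le u^i(\tau_\eps z)-u^i(\tau_{-\eps}z)+4\la\eps .
\]
\item[(iii)] $u_\eps\in\cC_\la$, $\|u_\eps\|\le\|u\|$ and $\Lip u_\eps<\infty$.
\end{itemize}
\end{Lemma}
\begin{pf}
If $\rho(z,z')\le\eps$, then \eqref{sand} gives
\[
u^i(\tau_{-\eps}z)-2\la\eps\le u^i(z')\le u^i(\tau_\eps z)+2\la\eps .
\]
This implies (i) and (ii). Since $\tau_r$ preserves the order, we have $u_\eps\in\cC_\la$. Clearly $\|u_\eps\|\le\|u\|$ and $[u_\eps]\le2\|u\|/\eps$, so (iii) follows from (i).
\end{pf}

Fix $T>0$ and matrices $\sigma\in\RR^{d\times l}$, $\sigma_0\in\RR^{d\times l_0}$. As in \cite{CD}, a {\em set-up} is a product $\Omega=\Omega^0\times\Omega^1$ of two filtered probability spaces satisfying the usual conditions. The first factor carries an $(\cF^0_t)$-Brownian motion $W$ in $\RR^{l_0}$ and the second an $(\cF^1_t)$-Brownian motion $B$ in $\RR^l$. Both filtrations may be larger than the Brownian ones. We denote by $(\cF_t)$ the augmented product filtration. For an integrable random vector $X$, let $\mathcal L^1(X)$ be the law of $X(\omega^0,\cdot)$. It is defined for almost every $\omega^0$ and is the conditional law of $X$ given the common information.

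For an integrable $\cF_0$-measurable $X_0$ we consider the system
\begin{equation}\label{fb}
\left\{
\begin{aligned}
X_t&=X_0+\int_0^tb(X_s,Y_s)\dd s+\sigma B_t+\sigma_0W_t,\qquad \mu_t=\mathcal L^1(X_t),\\
Y_t&=\EE\Big[g(X_T,\mu_T)+\int_t^T\big(f(s,X_s,\mu_s)+c(X_s,Y_s)\big)\dd s\,\Big|\,\cF_t\Big].
\end{aligned}
\right.
\end{equation}
A solution is a pair of progressively measurable $\RR^d$-valued processes, with $X$ continuous, which satisfies \eqref{fb} almost surely for each $t\in[0,T]$. We do not distinguish between modifications.

\medskip\noindent
{\bf Hypothesis (N).} There is $q\in\RR^{l_0}$ such that all components of $\sigma_0q$ are strictly positive.

\medskip\noindent
{\bf Hypothesis (Q).} There is $L>0$ with the following properties.
\begin{itemize}
\item[(i)] The $i$-th components of $b,c:\RR^d\times\RR^d\to\RR^d$ depend on $(x^i,y^i)$ only and are $L$-Lipschitz in each of these two variables. Moreover, $b^i$ is nondecreasing in $y^i$, $|b(x,0)|\le L$ and $|c|\le L$.
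\item[(ii)] The maps $f:[0,T]\times\cS\to\RR^d$ and $g:\cS\to\RR^d$ are Borel and bounded by $L$, and $g$ and all $f(t,\cdot)$ belong to $\cC_L$.
\end{itemize}

Multiplying the coordinates $x^i$ by positive constants preserves {\bf (Q)}, with another $L$. Hence, whenever {\bf (N)} holds, we may and do assume that
\[
\sigma_0q=\one ,
\]
and we denote by $\theta$ the Euclidean norm of $q$. Both hypotheses are in force until the end of Section~\ref{s4}. Unless stated otherwise, $C$ is a constant which depends on $T$, $L$ and $\theta$ only. In particular, it does not depend on $d$ or $\sigma$.

A {\em controlled pair} on $[t,T]$ consists of two processes with integrable $\cF_t$-measurable initial values and
\[
\mathrm dX_s=\alpha_s\dd s+\sigma\dd B_s+\sigma_0\dd W_s,\qquad
\mathrm d\bar X_s=\bar\alpha_s\dd s+\sigma\dd B_s+\sigma_0\dd W_s,
\]
where $\alpha,\bar\alpha$ are bounded and progressively measurable. Here $X$ describes one player and $\bar X$ the population. The {\em state} of the pair is $Z_s=(X_s,\mu_s)$ with $\mu_s=\mathcal L^1(\bar X_s)$. If $\cF^1_0$ is atomless, every $z\in\cS$ can occur as $Z_t$. The {\em defect} of the pair with respect to a field $a:[0,T]\times\cS\to\RR^d$ is the process
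\begin{equation}\label{defect}
\delta_s=\max\big\{|\alpha_s-a(s,X_s,\mu_s)|,\ \|\bar\alpha_s-a(s,\bar X_s,\mu_s)\|_{L^\infty(\Omega)}\big\}.
\end{equation}

To describe the dynamics with drift $a$ without exceptional sets, we factor out the noise. For continuous paths $\beta$ in $\RR^l$ and $w$ in $\RR^{l_0}$ put $M=\sigma\beta+\sigma_0w$. Given $t$, $\mu$ and $w$, consider the following equation for a function of $(s,y,\beta)$:
\begin{equation}\label{rde}
\xi_s(y)=\zeta_s(y)+M_s-M_t,\qquad
\zeta_s(y)=y+\int_t^sa(r,\xi_r(y),m_r)\dd r .
\end{equation}
Here $m_r$ is the law of $\xi_r(y)$ when $w$ is fixed and $(y,\beta)$ is distributed according to the product of $\mu$ and the Wiener measure.

\begin{Proposition}\label{pr-flow}
Let $a$ be bounded and Borel, and let $\Lip a(s,\cdot)\le k(s)$ for $s<T$, where $k\in L^1(0,T)$. Then \eqref{rde} has a unique Borel solution. The map
\[
\Phi_{t,s}(x,\mu):=(\xi_s(x),m_s)
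\]
is Borel in $(t,s,x,\mu,\beta,w)$ and involves only the increments of $(\beta,w)$ on $[t,s]$. Furthermore:
\begin{itemize}
\item[(i)] $\Phi_{t,s'}=\Phi_{s,s'}\circ\Phi_{t,s}$ for $t\le s\le s'$.
\item[(ii)] $\rho(\Phi_{t,s}z,\Phi_{t,s}z')\le\exp(\int_t^sk)\,\rho(z,z')$.
\item[(iii)] With $(\beta,w)=(B,W)$, every controlled pair satisfies almost surely
\[
\rho(Z_s,\Phi_{t,s}Z_t)\le\exp\Big(\int_t^sk\Big)\int_t^s\delta_r\dd r,\qquad s\in[t,T].
\]
\item[(iv)] For all initial values there is a controlled pair with zero defect.
\end{itemize}
\end{Proposition}
\begin{pf}
We look for $\zeta_s(y)-y$ among the bounded Borel functions of $(s,y,\beta)$. If two such functions differ at time $r$ by at most $D$, uniformly in $(y,\beta)$, then the corresponding measures $m_r$ have $\cW_\infty$-distance at most $D$. Hence the Picard map is a contraction for the supremum norm with weight $\exp(-2\int_t^sk)$. The iterates starting from zero have the stated measurability properties, and so does their limit. Assertion (i) follows from uniqueness, because $\xi_s(y)$ is independent of the increments of $\beta$ after time $s$.

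For (ii), assume $\rho(z,z')<\infty$ and let $\xi,\xi'$ correspond to $\mu,\mu'$. Let $D(s)$ be the supremum of $|\xi_s(y)-\xi'_s(y')|$ over all $\beta$ and all $y,y'$ with $|y-y'|\le\rho(z,z')$. Then $\cW_\infty(m_s,m_s')\le D(s)$. Therefore $D(s)\le\rho(z,z')+\int_t^skD$, and Gronwall's lemma applies.

Now let $\xi$ correspond to $\mu=\mu_t$ and $(\beta,w)=(B,W)$. For almost every $\omega^0$, the variable $\bar X_t(\omega^0,\cdot)$ has law $\mu_t$ and is independent of the later increments of $B$. Thus $\mathcal L^1(\xi_s(\bar X_t))=m_s$, and the pair $(\xi_s(X_t),\xi_s(\bar X_t))$ proves (iv). For an arbitrary pair let
\[
\Delta_s=\max\big\{|X_s-\xi_s(X_t)|,\ \|\bar X_s-\xi_s(\bar X_t)\|_{L^\infty(\Omega^1)}\big\}.
\]
Then $\rho(Z_s,\Phi_{t,s}Z_t)\le\Delta_s\le\int_t^s(k(r)\Delta_r+\delta_r)\dd r$, which gives (iii).
\end{pf}

From now on $\Phi$ is evaluated at $(B,W)$ whenever it appears under an expectation. For $a=0$ we obtain the {\em noise flow}
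\[
\Psi_{t,s}(x,\mu)=\Big(x+M_s-M_t,\ \mu*\mathcal N\big(\sigma_0(W_s-W_t),(s-t)\sigma\sigma^\top\big)\Big)
\]
and its semigroup $P_ru(z)=\EE u(\Psi_{0,r}z)$. The flow $\Psi$ commutes with $\tau_\eps$, and applying $\tau_\eps$ to $\Psi_{0,r}z$ has the same effect as replacing $W_r$ by $W_r+\eps q$. The densities of these two Gaussian vectors have $L^1$-distance at most $\theta|\eps|r^{-1/2}$. Consequently
\begin{equation}\label{smooth}
[P_ru]\le\theta r^{-1/2}\|u\|
\end{equation}
for every bounded Borel $u$. This is the only smoothing property we shall use. Our first application shows that discontinuities of monotone functions are negligible along controlled pairs.

\begin{Lemma}\label{le-moll}
Let $u\in\cC_L$, $\|u\|\le L$ and $0<\eps\le1$. For every controlled pair on $[t,T]$ with $|\alpha|,|\bar\alpha|\le K$, every $s\in(t,T]$ and every $i$,
\[
\EE|u^i_\eps(Z_s)-u^i(Z_s)|\le C_K\,\eps^{1/2}(s-t)^{-1/4},
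\]
where $C_K$ depends on $T,L,\theta,K$ only.
\end{Lemma}
\begin{pf}
Put $h=\min\{\eps,s-t\}$, $\eta=(1+K)\eps$ and $\hat Z=\Psi_{s-h,s}Z_{s-h}$. By Proposition~\ref{pr-flow}(iii) with $a=0$, we have $\rho(\tau_rZ_s,\hat Z)\le\eta$ for $0\le r\le\eps$. Lemma~\ref{le-order}(ii) gives
\[
|u^i_\eps(Z_s)-u^i(Z_s)|\le u^i(\tau_\eta\hat Z)-u^i(\tau_{-\eta}\hat Z)+4L\eta .
\]
By \eqref{smooth}, the conditional expectation of the right-hand side given $\cF_{s-h}$ is at most $2\theta L\eta h^{-1/2}+4L\eta\le C_K\eps h^{-1/2}$. This suffices if $h=\eps$. If $h=s-t$, we take the geometric mean of this bound and the trivial bound $2L$.
\end{pf}

\section{Comparison theorem and Lipschitz estimate}\label{s3}

The noise flow preserves the order on $\cS$. As in \cite{CS}, the pathwise representation shows that a quasimonotone drift retains this property.

\begin{Theorem}[Comparison Principle]\label{th-cp}
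Let $a$ be as in Proposition~\ref{pr-flow}, and suppose that $a(s,\cdot)\in\cC_\kappa$ for some $\kappa\ge0$ and all $s<T$. Then $z\le z'$ implies $\Phi_{t,s}z\le\Phi_{t,s}z'$ for all $t\le s$ and all $(\beta,w)$.
\end{Theorem}
\begin{pf}
Fix $w$, and let $\xi,\xi'$ solve \eqref{rde} for $\mu\le\mu'$. Let $D(s)$ be the supremum of $(\xi^i_s(y)-\xi'^i_s(y'))^+$ over all $i$, $\beta$ and $y\le y'$. Since the noise cancels in the difference, $D$ is finite and continuous.

Let $y\le y'$, $z_s=(\xi_s(y),m_s)$ and $z_s'=(\xi_s'(y'),m_s')$. An ordered coupling of $\mu$ and $\mu'$ shows that $z_s\le\tau_{D(s)}z_s'$. The function $p(s)=\xi^i_s(y)-\xi'^i_s(y')$ is absolutely continuous and $p(t)\le0$. At times $s<T$ with $p(s)>0$ we have
\[
a^i(s,z_s)\le a^i(s,\tau_{D(s)}z_s')+\kappa(D(s)-p(s))\le a^i(s,z_s')+(k(s)+\kappa)D(s).
\]
Hence $p^+(s)\le\int_t^s(k+\kappa)D$. Taking the supremum and using Gronwall's lemma, we get $D\equiv0$.
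\end{pf}

For the rest of this section let $a,j:[0,T]\times\cS\to\RR^d$ and $u:\cS\to\RR^d$ be Borel, bounded by $K$, and Lipschitz on $\cS$ uniformly in time. With the flow $\Phi$ of $a$, define
\begin{equation}\label{V}
V(t,z)=\EE\Big[u(\Phi_{t,T}z)+\int_t^Tj(s,\Phi_{t,s}z)\dd s\Big].
\end{equation}
We write $V(t)$ for $V(t,\cdot)$. By Proposition~\ref{pr-flow}, $V$ is bounded and Borel, and $\sup_t\Lip V(t)<\infty$. The following lemma replaces It\^o's formula, which is not available for $V$.

\begin{Lemma}\label{le-chain}
Let $\Lambda$ be continuous on $[0,T)$ and $\Lip V(s)\le\Lambda(s)$ for $s<T$. Then for every controlled pair on $[t,T]$ with defect $\delta$ with respect to $a$, and every $t'\in[t,T]$,
\[
\Big|V(t,Z_t)-\EE\Big[V(t',Z_{t'})+\int_t^{t'}j(s,Z_s)\dd s\,\Big|\,\cF_t\Big]\Big|
\le\EE\Big[\int_t^{t'}\Lambda(s)\delta_s\dd s\,\Big|\,\cF_t\Big].
\]
\end{Lemma}
\begin{pf}
Let $k$ be a common Lipschitz constant of $a$, $j$ and $V$. Divide $[t,t']$ into intervals $[s,s+h]$ of equal length. The flow property and the independence of the increments give
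\[
V(s,Z_s)=\EE\Big[V(s+h,\Phi_{s,s+h}Z_s)+\int_s^{s+h}j(r,\Phi_{s,r}Z_s)\dd r\,\Big|\,\cF_s\Big].
\]
By Proposition~\ref{pr-flow}(iii), replacing $\Phi_{s,r}Z_s$ by $Z_r$ for all $r\in[s,s+h]$ changes the right-hand side by at most
\[
\big(\Lip V(s+h)+kh\big)\,e^{kh}\,\EE\Big[\int_s^{s+h}\delta_r\dd r\,\Big|\,\cF_s\Big].
\]
We condition on $\cF_t$ and sum over the intervals. The last interval contributes $O(h)$. On the others, $\Lip V(s+h)\le\min\{k,\Lambda(s+h)\}$. Since $\delta$ is bounded, the assertion follows by dominated convergence as $h\to0$.
\end{pf}

We come to the main estimate. Its constant does not involve the Lipschitz constants of $a$, $j$ and $u$.

\begin{Theorem}\label{th-lip}
Assume that $V(t)\in\cC_\la$ for all $t$. Then
\[
\Lip V(t)\le C_*(T-t)^{-1/2},\qquad 0\le t<T,
\]
where $C_*$ depends on $T,\theta,K,\la$ only.
\end{Theorem}
\begin{pf}
Let $v(t)=(T-t)^{-1/2}e^{\gamma(T-t)}$ with $\gamma>0$. Since $e^{-\gamma r}\le(\gamma r)^{-1/4}$, we have
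\[
\int_t^T(s-t)^{-1/2}v(s)\dd s\le \mathrm B(\tfrac14,\tfrac12)\,(T/\gamma)^{1/4}v(t),
\]
where $\mathrm B$ is the Beta function. We fix $\gamma$ such that $2\theta K\,\mathrm B(\frac14,\frac12)(T/\gamma)^{1/4}\le\frac12$. The number $Q=\sup_{t<T}\Lip V(t)/v(t)$ is finite.

Fix $t<T$ and put $h=(T-t)/n$ and $t_i=t+ih$. We use the discrete variation-of-constants formula
\[
V(t)=P_{T-t}u+\sum_{i=0}^{n-1}P_{ih}D_i,\qquad D_i=V(t_i)-P_hV(t_{i+1}).
\]
A controlled pair with $\alpha=\bar\alpha=0$ follows the noise flow, and its defect with respect to $a$ is at most $K$. Therefore Lemma~\ref{le-chain} with $\Lambda=Qv$ yields
\[
\|D_i\|\le K\int_{t_i}^{t_{i+1}}(1+Qv(s))\dd s .
\]
For $i\ge1$ and $s\in[t_i,t_{i+1}]$ we have $(ih)^{-1/2}\le2(s-t)^{-1/2}$. Thus \eqref{smooth} gives, for all $z$ and $\eps>0$,
\[
|V(t,\tau_\eps z)-V(t,z)|\le2\|D_0\|+\frac{\eps\theta K}{(T-t)^{1/2}}
+2\eps\theta K\int_t^T\frac{1+Qv(s)}{(s-t)^{1/2}}\dd s .
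\]
Since $\|D_0\|\to0$ as $n\to\infty$, this is a bound for $[V(t)]$. By Lemma~\ref{le-order}(i),
\[
\Lip V(t)\le2\la+\frac{\theta K}{(T-t)^{1/2}}+4\theta KT^{1/2}+\frac Q2\,v(t)\le\Big(C_0+\frac Q2\Big)v(t),
\]
where $C_0=2\la T^{1/2}+\theta K(1+4T)$. Hence $Q\le2C_0$, and we can take $C_*=2C_0e^{\gamma T}$.
\end{pf}

\section{Invariant set of feedback fields and well-posedness}\label{s4}

We look for a solution of \eqref{fb} in the form $Y_t=U(t,X_t,\mu_t)$. Put
\[
R(t)=L+2L(T-t),\qquad \la(t)=(1+L)e^{2L(T-t)}-1,\qquad \kappa=L(1+\la(0)).
\]
Thus $\la(T)=L$ and $\la'=-2L(1+\la)$. Let $\cU$ be the set of Borel maps $U:[0,T]\times\cS\to\RR^d$ such that
\[
\|U(t)\|\le R(t)\ \mbox{ and }\ U(t)\in\cC_{\la(t)}\ \mbox{ for all }t,\qquad \sup_t\Lip U(t)<\infty .
\]
Note that $0\in\cU$. For $z=(x,\mu)$ we write
\[
a_U(t,z)=b(x,U(t,z)),\qquad c_U(t,z)=c(x,U(t,z))+\kappa U(t,z).
\]
If $z\le z'$ and $U(t)\in\cC_{\la(t)}$, then $U^i(t,z')-U^i(t,z)\ge-\la(t)(x'^i-x^i)$. Together with {\bf (Q)}(i), this shows that
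\begin{equation}\label{aU}
a_U(t,\cdot)\in\cC_\kappa,\qquad |a_U|\le L(1+R(0))
\end{equation}
for $U\in\cU$. With the flow $\Phi$ of $a_U$ and the averages $g_\eps$ and $f_\eps(t,\cdot)=(f(t,\cdot))_\eps$, we define
\[
\cT_\eps U(t,z)=\EE\Big[e^{-\kappa(T-t)}g_\eps(\Phi_{t,T}z)+\int_t^Te^{-\kappa(s-t)}(f_\eps+c_U)(s,\Phi_{t,s}z)\dd s\Big].
\]
The discount factor and the term $\kappa U$ compensate each other at a fixed point. They are inserted, as usual in monotone iteration, to obtain invariance.

\begin{Proposition}\label{pr-inv}
For every $\eps>0$ the set $\cU$ is invariant under $\cT_\eps$. Moreover,
\begin{equation}\label{lipT}
\Lip\cT_\eps U(t)\le C(T-t)^{-1/2},\qquad U\in\cU,\quad t<T .
\end{equation}
\end{Proposition}
\begin{pf}
By Lemma~\ref{le-order}(iii), $V(t)=e^{-\kappa t}\cT_\eps U(t)$ has the form \eqref{V} with $K\le C$. In particular, $\cT_\eps U$ is Borel and uniformly Lipschitz. Also,
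\[
\|\cT_\eps U(t)\|\le e^{-\kappa(T-t)}L+\int_t^Te^{-\kappa(s-t)}(2L+\kappa R(s))\dd s=R(t).
\]

Fix $t$, $i$ and $z\le z'$. We denote by $\Delta$ the increment of a function from $\Phi_{t,s}z$ to $\Phi_{t,s}z'$. Let $D_s$ be the increment of the coordinate $x^i$ and put $n_s=\Delta U^i+\la(s)D_s$. By \eqref{aU} and Theorem~\ref{th-cp} the two states are ordered. Hence $D_s\ge0$ and $n_s\ge0$, and so
\[
(\Delta U^i)^+\le n_s,\qquad|\Delta U^i|\le n_s+\la(s)D_s .
\]
The function $D$ is absolutely continuous. Hypothesis {\bf (Q)} now gives
\begin{gather*}
\dot D_s\le LD_s+Ln_s,\qquad \Delta g^i_\eps\ge-LD_T,\\
\Delta(f^i_\eps+c^i_U)\ge-(2L+L\la(s))D_s-Ln_s+\kappa\Delta U^i .
\end{gather*}
We combine these inequalities with the identity
\[
\la(t)D_t=e^{-\kappa(T-t)}LD_T+\int_t^Te^{-\kappa(s-t)}\big(\kappa\la D-\la'D-\la\dot D\big)\dd s
\]
and obtain
\begin{multline*}
(\cT_\eps U)^i(t,z')-(\cT_\eps U)^i(t,z)+\la(t)(x'^i-x^i)\\
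\ge\EE\int_t^Te^{-\kappa(s-t)}\big\{(\kappa-L-L\la)\,n-(\la'+2L+2L\la)\,D\big\}\dd s .
\end{multline*}
The right-hand side is nonnegative by the choice of $\kappa$ and $\la$. Thus $\cT_\eps U\in\cU$. In particular $V(t)\in\cC_{\la(0)}$ for all $t$, and \eqref{lipT} follows from Theorem~\ref{th-lip}.
\end{pf}

Next we iterate and remove the averaging at the same time.

\begin{Proposition}\label{pr-field}
There is a Borel map $U:[0,T]\times\cS\to\RR^d$ with $U(T)=g$ and
\begin{equation}\label{Uprop}
\|U(t)\|\le R(t),\qquad U(t)\in\cC_{\la(t)},\qquad\Lip U(t)\le C(T-t)^{-1/2}
\end{equation}
for $t<T$, which has the following property. On every set-up, every controlled pair on $[t,T]$ with defect $\delta$ with respect to $a_U$ satisfies
\begin{multline}\label{key}
\Big|e^{-\kappa t}U(t,Z_t)-\EE\Big[e^{-\kappa T}g(Z_T)+\int_t^Te^{-\kappa s}(f+c_U)(s,Z_s)\dd s\,\Big|\,\cF_t\Big]\Big|\\
\le C\,\EE\Big[\int_t^T(T-s)^{-1/2}\delta_s\dd s\,\Big|\,\cF_t\Big].
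\end{multline}
If $f$ and $g$ do not depend on $\mu$, then neither does $U$.
\end{Proposition}
\begin{pf}
Let $\eps_n=4^{-n}$, $U_0=0$ and $U_{n+1}=\cT_{\eps_n}U_n$. We write $f_n,g_n$ for $f_{\eps_n},g_{\eps_n}$. By Lemma~\ref{le-chain} and \eqref{lipT}, every controlled pair satisfies
\begin{multline}\label{keyn}
\Big|e^{-\kappa t}U_{n+1}(t,Z_t)-\EE\Big[e^{-\kappa T}g_n(Z_T)+\int_t^Te^{-\kappa s}(f_n+c_{U_n})(s,Z_s)\dd s\,\Big|\,\cF_t\Big]\Big|\\
\le C\,\EE\Big[\int_t^T(T-s)^{-1/2}\delta^n_s\dd s\,\Big|\,\cF_t\Big],
\end{multline}
where $\delta^n$ is its defect with respect to $a_{U_n}$. Put
\[
v(t)=(T-t)^{-1/4}e^{\gamma(T-t)},\qquad d_n=\sup_{t<T}\frac{\|U_{n+1}(t)-U_n(t)\|}{v(t)}<\infty .
\]
Given $n\ge1$, $t<T$ and $z$, take a pair with $Z_t=z$ and $\delta^n=0$. Its drifts are bounded by \eqref{aU}, and $\delta^{n-1}_s\le Ld_{n-1}v(s)$. We apply \eqref{keyn} to this pair with the indices $n$ and $n-1$, take expectations and subtract. Each component of $g_n-g_{n-1}$ and $f_n-f_{n-1}$ is estimated by Lemma~\ref{le-moll}. This gives
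\[
|U_{n+1}(t,z)-U_n(t,z)|\le C2^{-n}(T-t)^{-1/4}+Cd_{n-1}\int_t^T(T-s)^{-1/2}v(s)\dd s ,
\]
with $C$ independent of $\gamma$. The integral is at most $\mathrm B(\frac34,\frac14)(T/\gamma)^{1/4}v(t)$. For large $\gamma$ we get $d_n\le C2^{-n}+\frac12d_{n-1}$, and hence $\sum_nd_n<\infty$.

Thus $U_n(t)$ converges uniformly on $\cS$ for each $t<T$. We call the limit $U(t)$ and put $U(T)=g$. The properties \eqref{Uprop} and the last assertion pass to the limit.

Finally, fix an arbitrary controlled pair on $[t,T]$, $t<T$. Then $\delta^n_s\to\delta_s$ and $c_{U_n}(s,Z_s)\to c_U(s,Z_s)$ boundedly for $s<T$. By Lemma~\ref{le-moll}, $g_n(Z_T)\to g(Z_T)$ and $f_n(s,Z_s)\to f(s,Z_s)$ in $L^1(\Omega)$ for $s>t$. So \eqref{key} follows from \eqref{keyn}.
\end{pf}

We shall mostly use \eqref{key} in the following form. Let $Y$ and $\hat f$ be bounded progressively measurable processes and let $\hat g$ be bounded and $\cF_T$-measurable. By the product rule, the relation
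\begin{equation}\label{bsde}
Y_t=\EE\Big[\hat g+\int_t^T\big(\hat f_s+c(X_s,Y_s)\big)\dd s\,\Big|\,\cF_t\Big],\qquad t\in[0,T],
\end{equation}
is equivalent to
\begin{equation}\label{bsde2}
e^{-\kappa t}Y_t=\EE\Big[e^{-\kappa T}\hat g+\int_t^Te^{-\kappa s}\big(\hat f_s+c(X_s,Y_s)+\kappa Y_s\big)\dd s\,\Big|\,\cF_t\Big],\quad t\in[0,T].
\end{equation}
Suppose that $(X,\bar X)$ is a controlled pair on $[0,T]$ and that \eqref{bsde} holds. Comparing \eqref{bsde2} with \eqref{key}, we see that the error $e_t=|Y_t-U(t,Z_t)|$ satisfies
\begin{equation}\label{err}
e_t\le C\,\EE\Big[|\hat g-g(Z_T)|+\int_t^T\Big(|\hat f_s-f(s,Z_s)|+\frac{e_s+\delta_s}{(T-s)^{1/2}}\Big)\dd s\,\Big|\,\cF_t\Big].
\end{equation}

We can now prove the main result of this section.

\begin{Theorem}\label{th-wp}
Let Hypotheses {\bf (N)} and {\bf (Q)} hold. On every set-up and for every integrable $\cF_0$-measurable $X_0$, system \eqref{fb} has exactly one solution. It is given by
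\begin{equation}\label{repr}
(X_t,\mu_t)=\Phi_{0,t}(X_0,\mu_0),\qquad Y_t=U(t,X_t,\mu_t),
\end{equation}
where $U$ is the deterministic field from Proposition~\ref{pr-field} and $\Phi$ is the flow of $a_U$. In particular, $\mu_t$ is a function of $\mu_0$ and $(W_s)_{s\le t}$. If $X'$ corresponds to the initial value $X_0'$, then
\[
\|X_t-X_t'\|_{L^\infty}\le C\|X_0-X_0'\|_{L^\infty},
\]
and $X_0\le X_0'$ implies $X_t\le X_t'$ for all $t$, almost surely.
\end{Theorem}
\begin{pf}
By \eqref{Uprop}, Proposition~\ref{pr-flow} applies to $a_U$ with $k(s)=C(T-s)^{-1/2}$. It provides a pair with $X=\bar X$, initial value $X_0$ and zero defect. For $Y_t=U(t,Z_t)$, inequality \eqref{key} becomes \eqref{bsde2} with $\hat g=g(Z_T)$ and $\hat f_s=f(s,Z_s)$. Hence $(X,Y)$ solves \eqref{fb}.

Conversely, let $(X,Y)$ be any solution. Then $|Y_t|\le R(0)$, so $(X,X)$ is a controlled pair. Its defect with respect to $a_U$ is at most $L\|e_s\|_{L^\infty}$. By \eqref{err},
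\[
\|e_t\|_{L^\infty}\le C\int_t^T(T-s)^{-1/2}\|e_s\|_{L^\infty}\dd s .
\]
Since $e$ is bounded, Gronwall's lemma gives $e=0$. Thus the defect vanishes, and \eqref{repr} follows from Proposition~\ref{pr-flow}(iii). The remaining assertions follow from Proposition~\ref{pr-flow}(ii) and Theorem~\ref{th-cp}, because \eqref{aU} also holds for this $U$.
\end{pf}

\section{Supermodular games with common noise}\label{s5}

In this section we apply the preceding results to games. Hypothesis {\bf (N)} is assumed only where stated.

\subsection{Restoration of uniqueness}

Let $A=A_1\times\dots\times A_d$ be a product of compact intervals. Fix a set-up and an integrable $\cF_0$-measurable $X_0$. A {\em control} is a progressively measurable $A$-valued process $\alpha$, defined up to $\mathrm dt\otimes\mathrm d\mathbf P$-null sets. It produces the trajectory
\[
X^\alpha_t=X_0+\int_0^t\alpha_s\dd s+\sigma B_t+\sigma_0W_t .
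\]
Given a progressively measurable $\cP$-valued process $\mu$, the payoff is
\[
J(\alpha;\mu)=\EE\Big[G(X_T^\alpha,\mu_T)+\int_0^T\big(F(t,X^\alpha_t,\mu_t)-\ell(X^\alpha_t,\alpha_t)\big)\dd t\Big].
\]
A control $\alpha$ is an {\em equilibrium} if it maximizes $J(\cdot\,;\mu)$ for $\mu_t=\mathcal L^1(X^\alpha_t)$. Since the filtrations are arbitrary, this notion allows for private randomization and for public signals other than $W$, as do the weak equilibria of \cite{CD,CDL}.

\medskip\noindent
{\bf Hypothesis (G).}
\begin{itemize}
\item[(i)] $\ell(x,a)=\sum_i\ell_i(x^i,a^i)$, where $\ell_i\in C^2(\RR\times A_i)$ has bounded first and second derivatives and $\partial_a^2\ell_i\ge\nu>0$.
\item[(ii)] $F$ and $G$ are Borel and continuously differentiable in $x$, and $F(\cdot,0,\cdot)$ and $G(0,\cdot)$ are bounded.
\item[(iii)] The marginal rewards $f=\mathrm D_xF$ and $g=\mathrm D_xG$ satisfy {\bf (Q)}(ii) for some $L$.
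\end{itemize}
For a smooth $G$, condition (iii) says that $\mathrm D_xG$ is bounded and nondecreasing in $\mu$, that $\partial_i\partial_jG\ge0$ for $i\ne j$, and that $\partial_i^2G$ is bounded below. We put
\[
b^i(x,y)=\mathop{\rm argmax}_{a\in A_i}\{ay^i-\ell_i(x^i,a)\},\qquad c(x,y)=-\mathrm D_x\ell(x,b(x,y)).
\]
By uniform convexity these maps satisfy {\bf (Q)}(i), after enlarging $L$.

The payoff need not be concave, so a solution of the first order conditions is not automatically optimal. For this reason we need an approximate form of the maximum principle. Let $\|\alpha\|_1=\EE\int_0^T|\alpha_t|\dd t$ and
\[
Y^\alpha_t=\EE\Big[g(X^\alpha_T,\mu_T)+\int_t^T\big(f(s,X^\alpha_s,\mu_s)-\mathrm D_x\ell(X_s^\alpha,\alpha_s)\big)\dd s\,\Big|\,\cF_t\Big].
\]

\begin{Lemma}\label{le-mp}
Assume {\bf (G)}. Let $\eps\ge0$, and let $J(\alpha';\mu)\le J(\alpha;\mu)+\eps\|\alpha'-\alpha\|_1$ for all controls $\alpha'$. Then $|\alpha-b(X^\alpha,Y^\alpha)|\le\eps/\nu$ almost everywhere.
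\end{Lemma}
\begin{pf}
Dominated convergence and Fubini's theorem give
\begin{equation}\label{der}
\frac{\mathrm d}{\mathrm dh}J(\alpha+h(\alpha'-\alpha);\mu)\Big|_{h=0+}
=\EE\int_0^T\big(Y^\alpha_t-\mathrm D_a\ell(X^\alpha_t,\alpha_t)\big)\cdot(\alpha'_t-\alpha_t)\dd t .
\end{equation}
The maximizer $b^i=b^i(x,y)$ satisfies $(y^i-\partial_a\ell_i(x^i,b^i))(b^i-a)\ge0$ for all $a\in A_i$. Hence
\[
(y^i-\partial_a\ell_i(x^i,a))(b^i-a)\ge\nu|b^i-a|^2 .
\]
Fix $i$, put $p=b^i(X^\alpha,Y^\alpha)-\alpha^i$, and let $I$ be the indicator of $\{|p|>\eps/\nu\}$. Define $\alpha'$ by adding $Ip$ to the $i$-th component of $\alpha$. Then \eqref{der} and the assumption give $\nu\,\EE\int Ip^2\dd t\le\eps\,\EE\int I|p|\dd t$. This forces $I=0$ almost everywhere.
\end{pf}

\begin{Theorem}\label{th-game}
For any $T>0$, $\sigma$ and $\sigma_0$ the following are equivalent.
\begin{itemize}
\item[(a)] Hypothesis {\bf (N)} holds.
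\item[(b)] Every game satisfying {\bf (G)} has exactly one equilibrium, on every set-up and for every $X_0$.
\end{itemize}
In this case the equilibrium is the feedback control $\alpha_t=a_U(t,X_t,\mu_t)$, with $U$ as in Theorem~\ref{th-wp}.
\end{Theorem}
\begin{pf}
Assume (a). If $\alpha$ is an equilibrium, then Lemma~\ref{le-mp} with $\eps=0$ shows that $\alpha=b(X^\alpha,Y^\alpha)$. Hence $(X^\alpha,Y^\alpha)$ solves \eqref{fb}. By Theorem~\ref{th-wp} there is at most one equilibrium, and it has the stated form.

To prove existence, let $(\bar X,\bar Y)$ solve \eqref{fb}, and put $\mu_t=\mathcal L^1(\bar X_t)$ and $\bar\alpha_t=a_U(t,\bar X_t,\mu_t)$. The controls form a complete metric space under $\|\cdot\|_1$, on which $J(\cdot\,;\mu)$ is bounded and Lipschitz. By Ekeland's variational principle \cite{Eke}, for each $\eps>0$ there is a control $\alpha$ which satisfies the assumption of Lemma~\ref{le-mp} and
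\[
J(\alpha;\mu)\ge\sup J(\cdot\,;\mu)-\eps .
\]
In the rest of this argument $C$ may depend on all data, but not on $\eps$.

Consider the controlled pair $(X^\alpha,\bar X)$, whose state is $Z_s=(X^\alpha_s,\mu_s)$. By Lemma~\ref{le-mp}, $Y^\alpha$ satisfies \eqref{bsde} with $\hat g=g(Z_T)$ and $|\hat f_s-f(s,Z_s)|\le C\eps$. The second term in \eqref{defect} vanishes, so $\delta_s\le\eps/\nu+Le_s$. Now \eqref{err} and Gronwall's lemma give $\|e_s\|_{L^\infty}\le C\eps$, and hence $\delta_s\le C\eps$. By Proposition~\ref{pr-flow}(iii) and \eqref{repr} we have $|X^\alpha_s-\bar X_s|\le C\eps$. Therefore
\[
|\alpha_s-\bar\alpha_s|\le\delta_s+|a_U(s,X^\alpha_s,\mu_s)-a_U(s,\bar X_s,\mu_s)|\le C\eps(T-s)^{-1/2}.
\]
It follows that $J(\bar\alpha;\mu)\ge\sup J(\cdot\,;\mu)-C\eps$. Since $\eps$ is arbitrary, $\bar\alpha$ is an equilibrium.

Now suppose that (a) fails. Separating the range of $\sigma_0$ from the open positive orthant, we find a vector $p\ge0$ of Euclidean length one with $p^\top\sigma_0=0$. Denote by $\langle\mu\rangle$ the mean of $\mu$ and let
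\begin{equation}\label{chi}
\chi(r)=\max\{-1,\min\{1,r/T\}\}.
\end{equation}
Take $X_0=0$, $A=[-1,1]^d$, $\ell_i(x,a)=a^2/2$, $F=0$ and
\[
G(x,\mu)=(p\cdot x)\,\chi(p\cdot\langle\mu\rangle).
\]
Then {\bf (G)} holds. If the population uses the constant control $rp$ with $r\in[-1,1]$, then $p\cdot\langle\mu_T\rangle=rT$. Consequently
\[
J(\alpha;\mu)=\EE\int_0^T\Big(rp\cdot\alpha_t-\frac12\alpha_t\cdot\alpha_t\Big)\dd t,
\]
which is maximal for $\alpha\equiv rp$. So there is a continuum of equilibria, and (b) fails.
\end{pf}

\begin{Remark}
{\rm
For the cost $\ell_i(x,a)=a^2/2$ the theorem also holds with $A=\RR^d$ and square integrable controls. Indeed, let $R=L(1+T)$. A change of $\alpha^i$ by $p$ changes the expected rewards by at most $R\,\EE\int|p|\dd t$, while $(a^2-R^2)/2>R(|a|-R)$ for $|a|>R$. Hence truncation to $[-R,R]^d$ strictly improves every control which it alters.
}
\end{Remark}

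\subsection{Games with finitely many players}

Since our constants do not depend on the dimension, they are also uniform in the number of players. Let $N\ge2$. Suppose that $\Omega^1$ carries an $(\cF^1_t)$-Brownian motion $(B^1,\dots,B^N)$ in $\RR^{Nl}$ and independent $\cF^1_0$-measurable vectors $X_0^1,\dots,X_0^N$ with common law $\mu_0\in\cP$. From now on the superscript $k$ labels the players. Player $k$ chooses a control $\alpha^k$, has the trajectory
\[
X^k_t=X^k_0+\int_0^t\alpha^k_s\dd s+\sigma B^k_t+\sigma_0W_t,
\]
and receives the payoff $J$ with $\mu_t$ replaced by $m^k(\mathbf X_t)$. Here $\mathbf X=(X^1,\dots,X^N)$, and $m^k(\mathbf x)$ is the empirical measure of the points $x^j$, $j\neq k$. An {\em open-loop Nash equilibrium} is a family of controls each of which is optimal when the other control processes are kept fixed.

Let $(\tilde X^k,\tilde Y^k)$ solve \eqref{fb} with the data $X_0^k,B^k,W$. By \eqref{repr}, these solutions share the same measure flow $\mu$ and are independent and identically distributed given $W$. Their sampling error is
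\begin{align*}
\eta_N={}&\EE\max_k|g(\tilde X^k_T,m^k(\tilde{\mathbf X}_T))-g(\tilde X^k_T,\mu_T)|\\
&+\int_0^T\EE\max_k|f(t,\tilde X^k_t,m^k(\tilde{\mathbf X}_t))-f(t,\tilde X^k_t,\mu_t)|\dd t .
\end{align*}

\begin{Theorem}\label{th-N}
Assume {\bf (N)} and {\bf (G)}. The $N$-player game has at most one open-loop Nash equilibrium. It has one if $F$ and $G$ are concave in $x$ and $\ell$ is convex. Whenever the equilibrium exists, its trajectories satisfy
\[
\EE\sup_{t\le T}\max_k|X^k_t-\tilde X^k_t|\le C\eta_N
\]
with $C$ independent of $N$.
\end{Theorem}
\begin{pf}
Consider \eqref{fb} in dimension $Nd$, with $b$ and $c$ acting on each player separately and with
\[
\mathbf f^k(t,\mathbf x)=f(t,x^k,m^k(\mathbf x)),\qquad \mathbf g^k(\mathbf x)=g(x^k,m^k(\mathbf x)).
\]
These coefficients have no measure argument. Since $\mathbf x\le\mathbf x'$ implies $m^k(\mathbf x)\le m^k(\mathbf x')$, they satisfy {\bf (Q)} with the same $L$. Hypothesis {\bf (N)} holds with the same $q$. Let $(\mathbf X,\mathbf Y)$ be the unique solution and $\mathbf U(t,\mathbf x)$ the corresponding field.

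By Lemma~\ref{le-mp} with $\eps=0$, applied to each player, every Nash equilibrium yields a solution of this system. Hence it equals $(b(X^k,Y^k))_k$. For these controls the derivative \eqref{der} is nonpositive in every admissible direction. Under the concavity assumption each payoff is concave in the player's own control, so they do form an equilibrium.

The pair $(\tilde{\mathbf X},\mathbf X)$ is a controlled pair in dimension $Nd$. The process $\tilde{\mathbf Y}$ satisfies \eqref{bsde} with $\hat g^k=g(\tilde X^k_T,\mu_T)$ and $\hat f^k_s=f(s,\tilde X^k_s,\mu_s)$. With $e_s=|\tilde{\mathbf Y}_s-\mathbf U(s,\tilde{\mathbf X}_s)|$, the defect is at most $Le_s$. Taking expectations in \eqref{err}, we find
\[
\EE e_t\le C\eta_N+C\int_t^T(T-s)^{-1/2}\,\EE e_s\dd s .
\]
Thus $\EE e_t\le C\eta_N$. By Proposition~\ref{pr-flow}(iii), $\sup_t|\tilde{\mathbf X}_t-\mathbf X_t|\le C\int_0^Te_s\dd s$, and the estimate follows.
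\end{pf}

\begin{Remark}
{\rm
Suppose that $f$ and $g$ are uniformly $\cW_1$-Lipschitz in $\mu$ and that $\mu_0$ has a finite third moment. Let $r_N$ be $N^{-1/2}$ for $d=1$, $N^{-1/2}\log(1+N)$ for $d=2$, and $N^{-1/d}$ for $d\ge3$. By \cite[Theorem~1]{FG}, the expected $\cW_1$-distance between a measure $\pi$ and the empirical measure of $N$ independent samples from it is at most $C_d\,r_N(\int|x|^3\dd\pi)^{1/3}$. We apply this conditionally on $W$. Omitting one sample changes the empirical measure by at most $2N^{-1}\max_k|\tilde X^k_t|$ in $\cW_1$, and this quantity has expectation $O(N^{-2/3})$. Hence $\eta_N=O(r_N)$.
}
\end{Remark}

We finish with three examples. In all of them $d=1$, $\sigma_0\ne0$, $A=[-1,1]$ and $\ell(x,a)=a^2/2$.

\begin{Example}[Conformity in a multi-well landscape]
{\rm
Let
\[
F(t,x,\mu)=G(x,\mu)=H(x)-\int\psi(x-y)\,\mu(\mathrm dy),
\]
where $H$ and $\psi$ have bounded first and second derivatives and $\psi$ is convex. The function $H$ may have any number of local maxima. Adding the term $\int\psi(-y)\,\mu(\mathrm dy)$, which does not affect the optimization, we obtain {\bf (G)}. By Theorem~\ref{th-game} the equilibrium is unique for every horizon, every strength of the interaction and every $\sigma$, including $\sigma=0$. For general $\psi$ the interaction depends on the whole measure.
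}
\end{Example}

\begin{Example}[Regime change]
{\rm
Let $F=0$ and
\[
G(x,\mu)=H(x)+\psi(x)\,1_{\{\mu((0,\infty))\ge1/2\}},
\]
where $H$ and $\psi$ have bounded first and second derivatives and $\psi'\ge0$. Thus the reward $\psi$ is paid only if at least half of the population ends to the right of the origin. It is discontinuous in $\mu$, but {\bf (G)} holds. Hence there is exactly one equilibrium, and by Theorem~\ref{th-wp} it depends Lipschitz continuously on the initial condition.
}
\end{Example}

\begin{Example}[Failure without supermodularity]
{\rm
Let $\sigma=0$ and $F=0$, and let $X_0$ be $\cF^1_0$-measurable and equal to $\pm(1+2T)$ with equal probabilities. Take a smooth $\psi$ with $\psi(x)=|x|$ for $|x|\ge1$ and, with $\chi$ from \eqref{chi}, put
\[
G(x,\mu)=\psi(x-\langle\mu\rangle)\ \chi\Big(\int|y-\langle\mu\rangle|\,\mu(\mathrm dy)-1-2T\Big).
\]
Then $\mathrm D_xG$ is bounded and Lipschitz in $x$ and in $\mu$ for $\cW_1$, but it is not monotone in $\mu$. If the population uses the control $r\operatorname{sgn}X_0$ with $r\in[-1,1]$, then $\langle\mu_T\rangle=\sigma_0W_T$ and the second factor in $G$ equals $r$. For every control $\alpha$ we get
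\[
J(\alpha;\mu)=r(1+2T)+\EE\int_0^T\Big(r\alpha_t\operatorname{sgn}X_0-\frac12\alpha_t^2\Big)\dd t .
\]
So each of the controls $r\operatorname{sgn}X_0$ is an equilibrium, however strong the common noise is. The players coordinate on the spread of the population, which translations do not change.
}
\end{Example}

\end{document}
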